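\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[ruled, linesnumbered]{algorithm2e}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\usepackage{xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\opt}{\ensuremath{\operatorname{OPT}}\xspace}
\newcommand{\alg}{\ensuremath{\operatorname{ALG}}\xspace}
\newcommand{\omp}{\ensuremath{\operatorname{OMP}}}
\newcommand{\hf}{\textsc{Hidden-Fork}\xspace}
\newcommand{\Mh}{\widehat{M}}
\newcommand{\E}{\mathbb{E}}

\title{Randomization helps online matching under short augmenting paths of every length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study randomized online bipartite matching with a hard limit on the recourse
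per arrival. An arriving vertex may be matched through an augmenting path of
length at most $2k-1$, and no other change is allowed. Shin, Kim, Lee, and An
proved that the optimal deterministic competitive ratio is $k/(k+1)$, and they
asked whether randomization helps. The answer was known for $k=1$, which is the
classical problem without recourse.

We show that randomization helps for every $k\ge2$. Our algorithm, \hf, runs in
polynomial time, and its competitive ratio against an oblivious adversary is at
least
\[
  \frac{23k+1}{23k+24}\;>\;\frac{k}{k+1}.
\]
It reads the outcome of a random choice only when an augmenting path is at the
length limit. The analysis extends two tools that Llancam\'an and Soto developed
for deterministic algorithms and paths of length $3$: their middle-edge lemma
and their lowest-cost rule.

We also prove that no randomized algorithm has ratio above
$1-k^k/(k+1)^{k+1}$. Hence randomization cannot reduce the loss $1/(k+1)$ by a
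factor of $e$. The exact randomized ratio remains open.
\end{abstract}

\section{Introduction}\label{sec:intro}

In \emph{online bipartite matching}, an offline side $L$ is known at the start,
and the vertices of an online side $R$ appear one at a time together with their
edges. The problem models the assignment of ad impressions or jobs to a fixed
set of agents~\cite{Mehta13}. If decisions are final, the best deterministic
competitive ratio is $1/2$. Karp, Vazirani, and Vazirani~\cite{KVV90} showed
that the best randomized ratio is $1-1/e$, attained by \textsc{Ranking}.

Recourse is a second way to get past $1/2$: the algorithm may move a few earlier
vertices to make room for a new one. This paper asks whether randomization still
adds anything once such moves are allowed.

\paragraph{Short augmenting paths.}
Fix an integer $k\ge1$. In the model $\omp_{2k-1}$, the algorithm either leaves
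an arrival unmatched or augments along a path of length at most $2k-1$ that
starts there. Thus at most $k-1$ earlier online vertices change partner in one
step. Shin, Kim, Lee, and An~\cite{SKLA20} proved that shortest augmenting paths
achieve ratio $k/(k+1)$, and that no deterministic algorithm does better.

\paragraph{The role of randomization.}
Shin et al.\ left open whether randomized algorithms can beat their bounds. For
$k\ge2$, we know of no earlier algorithm with ratio above $k/(k+1)$, and of no
earlier impossibility result against an oblivious adversary. \textsc{Ranking}
alone does not help, since $1-1/e<2/3$.

It is tempting to break ties among shortest paths by random ranks, but the usual
analysis does not carry over. That analysis uses the fact that deleting an
offline vertex changes the outcome along a single alternating
path~\cite{BM08,DJK13}. With recourse, one random choice changes who occupies an
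offline vertex. This changes which later paths are short, and the two executions
can drift apart.

\subsection{Our results}

\paragraph{Beating the deterministic ratio.}
Our main result answers the question for vertex arrivals and every path length.

\begin{theorem}\label{thm:main}
For every $k\ge2$, there is a polynomial-time randomized algorithm for
$\omp_{2k-1}$ with competitive ratio at least
\[
  \frac{23k+1}{23k+24}
  =\frac{k}{k+1}+\frac{1}{(k+1)(23k+24)}.
\]
\end{theorem}

For paths of length $3$, this gives $47/70>2/3$. The algorithm is also valid in
the slightly more permissive model of~\cite{SKLA20}, described in
Section~\ref{subsec:model}.

The algorithm takes its decisions on a \emph{nominal} matching, which it grows
along shortest augmenting paths. When an arrival has two available neighbors, it
is nominally matched to one and reserves the other. A private coin decides which
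of the two it really uses. We call this configuration a \emph{fork}. As long as
the coin is unread, it has no influence on the nominal matching, so executions
cannot drift apart. If a later arrival has a nominal path that is one step too
long and ends through a fork, then with probability $1/4$ its real path is short
enough.

The difficulty is that other arrivals can destroy forks before they pay off, and
that later augmentations can cancel a gain. We handle both problems with ideas
of Llancam\'an and Soto~\cite{LS26}. Their middle-edge lemma explains a
surviving augmenting path of length $3$ by going back to the arrival of its
endpoint and finding an edge that could no longer change. We prove a version for
all lengths, the \emph{freezing lemma} (Lemma~\ref{lem:freeze}). Their
Lowest-Cost-Path rule spends a scarce resource only when every option is at
least as expensive, so the options that were not taken certify the expense. In
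their work the resource is a reassignment budget. Here it is an unread coin, and
the certificate is the path that the optimum would have used.

\paragraph{Upper bounds.}
We complement the algorithm with a limit on what randomization can achieve. Let
\[
  \lambda_k:=\frac{k^k}{(k+1)^{k+1}}>\frac{1}{e(k+1)}.
\]
Theorem~\ref{thm:upper} shows that no randomized algorithm for $\omp_{2k-1}$ has
ratio above $1-\lambda_k$. For $k=2$, this is $23/27$.

The two bounds do not match. They place the optimal loss between $1/(e(k+1))$
and $1/(k+1+1/23)$. In particular, we do not determine whether randomization
improves the leading constant as $k\to\infty$. Section~\ref{sec:other} discusses
the two other models in~\cite{SKLA20}.

\subsection{Related work}

\paragraph{Hard budgets.}
The closest works are those of Shin et al.~\cite{SKLA20} and of Llancam\'an and
Soto~\cite{LS26}. Besides the deterministic bounds above, Shin et al.\ show that
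randomization does not help under edge arrivals against an adaptive online
adversary. Llancam\'an and Soto add a reassignment budget on each vertex and
find the optimal deterministic ratios for paths of length $3$. Avitabile,
Mathieu, and Parkinson~\cite{AMP13} and Angelopoulos, D\"urr, and
Jin~\cite{ADJ18} instead bound how often each edge may enter or leave the
matching. Their model does not limit the size of a single update.

\paragraph{Amortized recourse.}
Bernstein, Holm, and Rotenberg~\cite{BHR19} maintain a maximum matching with
$O(\log^2n)$ amortized replacements per arrival. This needs occasional long
paths, which our model forbids. The monotonicity of distances under shortest
augmentations, which we also use, goes back to Edmonds and Karp~\cite{EK72} and
Hopcroft and Karp~\cite{HK73}.

\paragraph{Randomized online matching.}
Choosing two candidates deterministically and tossing a coin between them is the
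starting point of the algorithm of Fahrbach, Huang, Tao, and
Zadimoghaddam~\cite{FHTZ22} for edge weights, and forks borrow this idea. Their
choice of candidates never depends on the coins. Ours sometimes must, because a
coin can decide whether a long path is applied. Our hard instance hides a random
direction in a high-dimensional product. This device is familiar from the
streaming lower bounds of Goel, Kapralov, and Khanna~\cite{GKK12} and
Kapralov~\cite{Kap13}.

\section{Preliminaries and Baseline Techniques}

\subsection{Model and slack template}\label{subsec:model}

Let $G=(L,R,E)$ be the input graph, and let $N(v)$ be the neighborhood of $v$.
We write paths as sequences of vertices. The \emph{size} of a path is the number
of online vertices on it. An augmenting path has length at most $2k-1$ exactly
when its size is at most $k$.

\begin{definition}[$\omp_{2k-1}$]
The set $L$ is known in advance, and each $j\in R$ reveals $N(j)$ when it
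arrives. The algorithm then leaves $j$ unmatched, or augments its matching along
a path of size at most $k$ that starts at $j$. A randomized algorithm is
\emph{$\rho$-competitive} if $\E[\alg]\ge\rho\cdot\opt$ for every graph and
arrival order fixed in advance. Here \alg is the size of its final matching, and
\opt is the size of a maximum matching of $G$.
\end{definition}

Shin et al.\ allow any update that changes the partners of at most $2k$ vertices
and keeps all matched vertices matched. We call this the \emph{general update
model}. Their deterministic bound $k/(k+1)$ holds in this model
\cite[Theorems~1 and~2]{SKLA20}. Every algorithm for $\omp_{2k-1}$ is valid in
it.

Fix a maximum matching $M^*$ of $G$, chosen independently of the algorithm's
coins. Given a matching $\Mh$, the components of $\Mh\triangle M^*$ that augment
$\Mh$ are its \emph{remaining paths}. There are $U:=\opt-|\Mh|$ of them. We
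write a remaining path as
\[
  [j,\;v_m,\;y_m,\;\dots,\;v_1,\;y_1,\;v_0],
\]
where $j\in R$ and $v_0\in L$ are unmatched in $\Mh$, and $v_iy_i\in\Mh$ for
$1\le i\le m$. We call $m$ the \emph{height} of the path, $v_0$ its
\emph{endpoint}, and $i$ the \emph{position} of $y_i$. The \emph{slack} of $\Mh$
is $S:=|\Mh|-kU$. Equivalently,
\begin{equation}\label{eq:slack}
  S=\sum_{\text{remaining paths}}(m-k)
  \;+\;\#\{\text{matched online vertices on no remaining path}\}.
\end{equation}

\begin{lemma}[Slack template]\label{lem:template}
Let $\Mh$ be a random matching with $\E[S]\ge c\,\E[U]$ for some $c\ge0$. Then
$\E[|\Mh|]\ge\frac{k+c}{k+1+c}\cdot\opt$.
\end{lemma}

\begin{proof}
We have $\opt=|\Mh|+U=(k+1)U+S$. Taking expectations gives
$\E[U]\le\opt/(k+1+c)$.
\end{proof}

\subsection{Distance labels}\label{subsec:labels}

We consider a matching $\Mh$ that starts empty and changes as vertices arrive.
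An offline vertex is \emph{occupied} if it is matched in $\Mh$, and \emph{fresh}
if it has never been occupied. It is \emph{vacated} if it was occupied earlier
but is not now. Each offline vertex $v$ and each arrived online vertex $y$ has a
\emph{label}, given by
\begin{equation}\label{eq:labels}
  d(v)=
  \begin{cases}
    0 & \text{if $v$ is fresh},\\
    1 & \text{if $v$ is vacated},\\
    1+d(y') & \text{if $vy'\in\Mh$},
  \end{cases}
  \qquad\qquad
  d(y)=\min_{v\in N(y)}d(v).
\end{equation}
These are shortest-path equations, so they have a unique solution with values in
$\mathbb N\cup\{\infty\}$. An arrival does not change the existing labels.

A \emph{route} from an online vertex $y$ is a path
$[y,v_m,y_m,\dots,v_1,y_1,v_0]$ with $m\ge0$, such that $v_iy_i\in\Mh$ for
$1\le i\le m$ and the endpoint $v_0$ is not occupied. By~\eqref{eq:labels},
every route satisfies
\begin{equation}\label{eq:route}
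  d(v_i)\le i+d(v_0)\quad(0\le i\le m),
  \qquad\qquad
  d(y)\le m+d(v_0).
\end{equation}
The route is \emph{descending} if $d(y)=m+d(v_0)$. In that case all inequalities
in~\eqref{eq:route} are equalities, and each online vertex on the route has the
same label as the offline vertex that follows it. Every online vertex with a
finite label has a descending route.

We change $\Mh$ by only two kinds of moves.
\begin{enumerate}[itemsep=2pt]
\item An \emph{augmentation} along a descending route from the arriving vertex.
\item A \emph{switch}, in which a matched online vertex leaves its partner and
takes a fresh neighbor. The old partner becomes vacated.
\end{enumerate}

\begin{lemma}[Monotonicity]\label{lem:mono}
No move decreases a label. If a move gives an offline vertex a new partner, then
the label of that offline vertex strictly increases.
\end{lemma}

\begin{proof}
Let $d$ and $d'$ be the labels before and after the move. Every new matching
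edge $vy$ satisfies $d(v)=d(y)<\infty$. Hence every edge $vy$ of the new
matching satisfies $d(v)\le1+d(y)$. Moreover, $d(v)=d'(v)$ for every $v$ that is
not occupied after the move. For the vertex vacated by a switch, this holds
because its partner had a fresh neighbor, so its label was already $1$.

We show $d(v)\le d'(v)$ for offline $v$ by induction on $d'(v)$. We may assume
that $d'(v)$ is finite and that $v$ is matched to some $y$ after the move. Pick
$u\in N(y)$ with $d'(u)=d'(v)-1$. Then
$d(v)\le1+d(y)\le1+d(u)\le1+d'(u)=d'(v)$. The claim for online vertices follows
from~\eqref{eq:labels}. Finally, if $vy$ is a new edge, then
$d'(v)=1+d'(y)\ge1+d(y)=1+d(v)$.
\end{proof}

\begin{remark}
Suppose that we never switch, and that we augment whenever the arrival $j$ has
$d(j)\le k-1$. An unmatched arrival then keeps a label of at least $k$, so every
remaining path has height at least $k$. Thus $S\ge0$, and
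Lemma~\ref{lem:template} recovers the ratio $k/(k+1)$ of~\cite{SKLA20}. Our goal
is to make the expected slack a constant fraction of $\E[U]$.
\end{remark}

\subsection{The freezing lemma}\label{subsec:freeze}

The next lemma plays the role of the middle-edge lemma of~\cite{LS26}. It says
that a final route which is as short as an earlier label permits was already in
place at that earlier time. A \emph{moment} is a point in the execution between
two moves.

\begin{lemma}[Freezing lemma]\label{lem:freeze}
Let $[y,v_m,y_m,\dots,y_1,v_0]$ be a route at the end of the execution, and let
$\eta\in\{0,1\}$ be the final label of $v_0$. Suppose that $d(y)\ge m+\eta$ at
some moment $\tau$ after $N(y)$ has been revealed. Then the following hold.
\begin{enumerate}[label=(\alph*), itemsep=2pt]
\item At $\tau$, we have $d(y)=m+\eta$ and $d(v_i)=i+\eta$ for $0\le i\le m$,
and $v_iy_i\in\Mh$ for $1\le i\le m$. No $v_i$ receives a new partner after
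$\tau$.
\item If $\eta=0$, then $v_0$ is fresh at $\tau$. If $\eta=1$, then at $\tau$
the vertex $v_0$ is either vacated, or matched to a vertex that is later
switched away from it.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d$ be the labels at $\tau$ and $d'$ the final labels. By
Lemma~\ref{lem:mono} and~\eqref{eq:route},
\[
  m+\eta\le d(y)\le d(v_m)\le d'(v_m)\le m+\eta,
\]
so equality holds throughout. Now suppose that $d(v_i)=d'(v_i)=i+\eta$. By
Lemma~\ref{lem:mono}, the vertex $v_i$ receives no new partner after $\tau$. If
$i\ge1$, its final partner $y_i$ was therefore already its partner at $\tau$.
This gives
\[
  i-1+\eta=d(y_i)\le d(v_{i-1})\le d'(v_{i-1})\le i-1+\eta.
\]
Part~(a) follows by downward induction on $i$.

If $\eta=0$, then $v_0$ is never occupied. If $\eta=1$, then $v_0$ has label $1$
at $\tau$, so it is vacated or occupied. In the second case, it must lose its
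partner without receiving a new one. Only a switch does this.
\end{proof}

\section{The Hidden-Fork Algorithm}\label{sec:alg}

\subsection{Algorithm overview}

Fix $k\ge2$. The algorithm maintains a \emph{nominal matching} $\Mh$, which
evolves as in Section~\ref{subsec:labels}. From now on, labels, routes, and the
terms fresh, occupied, and vacated refer to $\Mh$. Each online vertex $y$ has an
independent random bit $\xi_y$ with $\Pr[\xi_y=1]=1/4$.

\begin{definition}[Forks]
A matched online vertex $y$ may own a \emph{fork}. The \emph{base} of the fork
is the nominal partner of $y$, its \emph{spare} is a designated fresh neighbor
of $y$, and its \emph{bit} is $\xi_y$. Distinct forks have distinct spares. A
fresh vertex is \emph{unreserved} if it is not currently a spare.

The \emph{actual matching} $M$ matches each owner $y$ with $\xi_y=1$ to its
spare. It agrees with $\Mh$ on all other online vertices.
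\end{definition}

The algorithm outputs $M$, and we always have $|M|=|\Mh|$. An owner has label
$0$, and a base has label $1$. The algorithm uses two operations.

\paragraph{Opening a fork.}
To \emph{open} the fork of $y$, we read $\xi_y$ and delete the fork. If
$\xi_y=1$, we also switch $y$ to its former spare, so its former base becomes
vacated. This operation does not change $M$.

\paragraph{Committing a route.}
Let $P$ be a descending route from the arriving vertex $j$. Let $v_0$ be its
endpoint, and let $z$ be the online vertex just before $v_0$; possibly $z=j$.
The \emph{type} and the \emph{cost} of $P$ are given in Table~\ref{tab:types}.
To \emph{commit} $P$, we augment $\Mh$ along $P$ and update the forks as in the
table. This update does not depend on any bit. Notice that a fork is created
only at the arrival of its owner.

\begin{table}[ht]
\centering
\small
\begin{tabular}{@{}cllp{7.6cm}@{}}
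\toprule
Type & Endpoint $v_0$ & Cost & Update of the forks\\
\midrule
1 & vacated & $d(j)$ & None.\\[3pt]
2 & fresh and unreserved & $d(j)+1$ &
If $z=j$ and $j$ has another unreserved fresh neighbor, then $j$ gets a fork
with that neighbor as its spare. If $z$ already owns a fork, it keeps its
spare.\\[3pt]
3 & the spare of $z$ & $d(j)+1$ & The fork of $z$ is deleted.\\[3pt]
4 & the spare of some $y\ne z$ & $d(j)+2$ &
If $y$ has an unreserved fresh neighbor, that neighbor becomes its new spare.
Otherwise the fork of $y$ is deleted.\\
\bottomrule
\end{tabular}
\caption{The four types of descending routes from the arriving vertex $j$.}
\label{tab:types}
\end{table}

The cost bounds the size of the actual augmenting path for all values of the
bits. Algorithm~\ref{alg:hf} commits a cheapest route whenever its cost is at
most $k$. It reads a bit in only two borderline situations. In a \emph{check},
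the nominal path is short enough, but the bit may make the actual path too long.
In a \emph{trial}, the nominal path is too long, but the bit may make the actual
path short enough. All ties are broken by a fixed rule that ignores the unread
bits.

\begin{algorithm}[ht]
\small
\DontPrintSemicolon
\SetKw{KwStop}{stop}
\KwIn{The arriving vertex $j$}
\While{$d(j)\le k$}{
  Let $P$ be a descending route from $j$ of smallest type\;
  \uIf{$P$ has cost at most $k$}{
    Commit $P$ and \KwStop\label{line:safe}\;
  }
  \uElseIf(\tcp*[f]{check; $P$ has type 4}){$d(j)=k-1$}{
    Open the fork whose spare is the endpoint of $P$\;
    \lIf{its bit is $0$}{commit $P$, which now has type 2, and
      \KwStop}\label{line:cleared}
  }
  \uElseIf(\tcp*[f]{trial; $d(j)=k$}){some descending route $P'$ from $j$ has type 3}{
    Open the fork whose spare is the endpoint of $P'$, and let $b$ be its base\;
    \lIf{its bit is $1$}{commit the part of $P'$ that ends at $b$, and
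      \KwStop}\label{line:lucky}
  }
  \Else{Leave $j$ unmatched and \KwStop\;}
}
Leave $j$ unmatched\;
\caption{\hf, processing one arrival}
\label{alg:hf}
\end{algorithm}

In line~\ref{line:lucky}, the vertex $b$ has just been vacated and still has
label $1$. By Lemma~\ref{lem:mono} and~\eqref{eq:route}, the committed part of
$P'$ is a descending route of type~1 and cost $k$. In line~\ref{line:cleared},
the labels have not changed, and $P$ has cost $k$. Thus every committed route is
descending and has cost at most $k$.

Each iteration of the loop ends the arrival or deletes a fork, so there are at
most $2|R|$ iterations in total. The labels and the routes can be found by
breadth-first search. Hence the running time is polynomial.

For an example with $k=2$, let $N(r_1)=\{a,b\}$, $N(r_2)=\{b,c\}$, and
$N(r_3)=\{c\}$. Suppose that $r_1$ is nominally matched to $b$, with spare $a$.
Then $r_2$ takes $c$, and $r_3$ arrives with label $2$. Its trial opens the fork
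of $r_1$. With probability $1/4$, the vertex $b$ is free in $M$, and $r_3$ is
matched along $[r_3,c,r_2,b]$.

\begin{lemma}\label{lem:legal}
Each commit changes $M$ by one augmenting path that starts at $j$ and whose size
is at most the cost of the route. Consequently, \hf is a valid algorithm for
$\omp_{2k-1}$.
\end{lemma}

\begin{proof}
Let $P=[j,v_m,y_m,\dots,v_0]$ be the committed route. Its size $m+1$ equals
$d(j)$ for type~1, and $d(j)+1$ for the other types. Owners have label $0$.
Hence no online vertex of $P$ other than $z$ owns a fork, and for type~1 neither
does $z$.

The only forks that matter are the old or new fork of $z$ and, for type~4, the
fork of $y$. If none of them has bit $1$, then $M$ is augmented along $P$
itself. Three cases remain.

\begin{itemize}[itemsep=2pt]
\item The vertex $z=j$ gets a new fork with bit $1$. Then $M$ gains the edge
from $j$ to its spare.

\item The type is 2 or 3, and $z\ne j$ owns a fork with bit $1$. Then $z$ is
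matched in $M$ to its spare, and $v_1$ is free in $M$. The matching $M$ is
augmented along the part of $P$ that ends at $v_1$. The vertex $z$ stays where
it is. This agrees with the new state: that vertex is still its spare for
type~2, and is its new nominal partner for type~3.

\item The type is 4, and $\xi_y=1$. Such a route is committed only in
line~\ref{line:safe}, where no descending route of type~3 exists, so $z$ owns no
fork. Thus neither $y$ nor its base lies on $P$, and $v_0y\in M$. Extend $P$ by
$y$ and its new spare, or by $y$ and its base if the fork is deleted. The
matching $M$ is augmented along this path, which has size $d(j)+2$.\qedhere
\end{itemize}
\end{proof}

\subsection{Forks and remaining paths}\label{subsec:structure}

The statements in this subsection hold for every outcome of the bits. An offline
vertex is \emph{marked} if it has been a spare at some time. We first show that
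forks are created wherever the endpoints of the remaining paths allow it.

\begin{lemma}\label{lem:marks}
The following hold at the end of the execution.
\begin{enumerate}[label=(\alph*), itemsep=2pt]
\item If an online vertex has an unmarked fresh neighbor, then it owns a fork or
its fork has been opened.
\item Every marked fresh vertex is the spare of an existing fork, or was the
spare of a fork opened in a trial with bit $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $a$ be an unmarked fresh neighbor of $y$. Then $a$ was fresh and
unreserved throughout the execution. So $y$ arrived with label $0$ and was
matched along a route of type~2. The endpoint of that route was not $a$, and
hence $y$ received a fork.

A fork can be deleted without being opened in two ways. First, a route of type~3
with $z=y$ may be committed in line~\ref{line:safe}. This cannot happen, since
replacing its endpoint by $a$ gives a descending route of type~2. Second, a
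route of type~4 may take the spare of $y$ when $y$ has no unreserved fresh
neighbor. This cannot happen either, again because of $a$.

(b) Consider the ways in which a vertex stops being a spare. It becomes occupied
in a commit of type~3 or~4, and in any opening with bit $1$. After a check with
bit $0$, it becomes occupied in line~\ref{line:cleared}. The only case left is a
trial with bit $0$.
\end{proof}

We next locate the online vertices that can produce slack. An arrival is
\emph{cleared} if it is matched in line~\ref{line:cleared}, and \emph{lucky} if
it is matched in line~\ref{line:lucky}. No arrival is both.

A lucky vertex will produce one unit of slack unless a second coin also comes up
$1$. To make this precise, consider the moment just before a fork is opened in a
trial for $j$. Starting at $j$, follow edges of $M^*$ and of the current
matching $\Mh$ alternately, beginning with $M^*$. Suppose that this walk reaches
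a $k$-th offline vertex, and that this vertex is the base of a fork different
from the one being opened. We then call that second fork the \emph{witness} of
the trial. The trial is \emph{spoiled} if it has a witness and both forks have
bit $1$.

\begin{lemma}[Positions]\label{lem:positions}
Let $[j,v_m,y_m,\dots,y_1,v_0]$ be a remaining path of the final matching $\Mh$.
\begin{enumerate}[label=(\alph*), itemsep=2pt]
\item We have $m\ge k$.
\item If $y_i$ owns a fork at the end, then $i\le m-k$.
\item If $y_i$ is cleared, then $i\ge k$. If moreover $i=k$, then $v_0$ is
vacated or marked at the end.
\item If $y_i$ is lucky, then $i\ge k$. If moreover $i=k$, then $v_0$ is vacated
at the end, and the last trial for $y_i$ is spoiled.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with a consequence of Lemma~\ref{lem:freeze}. Suppose that the lemma
applies with $\eta=1$, at a moment $\tau$ during the arrival of the first vertex
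of the route. Switches occur only when a fork with bit $1$ is opened, and forks
are created only at the arrival of their owners. Hence, at $\tau$, one of the
following holds.
\begin{enumerate}[label=(\roman*), itemsep=2pt]
\item The endpoint is vacated, and the route is descending of type~1.
\item The endpoint is the base of a fork with bit $1$. Appending the owner and
its spare gives a descending route of type~3.
\end{enumerate}
For the rest of the proof, let $\eta$ be the final label of $v_0$.

\smallskip
\noindent(a) Let $\tau$ be the moment at which $j$ is left unmatched. At $\tau$
we have $d(j)\ge k$. If $d(j)=k$, then no descending route from $j$ has type~1
or~3. By Lemma~\ref{lem:mono} and~\eqref{eq:route}, $m+\eta\ge k$. If $m<k$,
then $m=k-1$ and $\eta=1$, so Lemma~\ref{lem:freeze} applies at $\tau$. It gives
$d(j)=k$ together with (i) or (ii), a contradiction.

\smallskip
\noindent(b) Let $a$ be the final spare of $y_i$, and let $\tau$ be as in~(a).
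The final route $[j,v_m,\dots,v_i,y_i,a]$ has $m-i+1$ matching edges and a fresh
endpoint. Hence $m-i+1\ge k$. Suppose that equality holds. By
Lemma~\ref{lem:freeze}, at $\tau$ we have $d(j)=k$ and this route is descending.
In particular, $y_i$ has arrived before $j$, so it already owns a fork at
$\tau$. Ending the route at its spare at that moment gives a descending route of
type~3, a contradiction. Thus $m-i+1\ge k+1$.

\smallskip
\noindent(c) Let $\tau$ be the moment just before the last check for $y_i$. At
$\tau$ we have $d(y_i)=k-1$, and all descending routes from $y_i$ have type~4.
The final route $[y_i,v_{i-1},\dots,v_0]$ has $i-1$ matching edges, so
$i-1+\eta\ge k-1$. If $i<k$, then $i=k-1$ and $\eta=1$. Lemma~\ref{lem:freeze}
then gives (i) or (ii), a contradiction. Hence $i\ge k$.

Now suppose that $i=k$ and $\eta=0$. By Lemma~\ref{lem:freeze}, the route is
descending at $\tau$. It therefore has type~4 at $\tau$, so $v_0$ is a spare at
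that moment. Hence $v_0$ is marked.

\smallskip
\noindent(d) Let $\tau$ be the moment just before the last trial for $y_i$. At
$\tau$ we have $d(y_i)=k$, and no descending route from $y_i$ has type~1. As
in~(c), we get $i-1+\eta\ge k$. So $i\ge k$, and $i=k$ forces $\eta=1$.

Suppose that $i=k$. Lemma~\ref{lem:freeze} applies to
$[y_k,v_{k-1},\dots,v_0]$ at $\tau$, and (i) is excluded. Thus $v_0$ is the base
of a fork with bit $1$. The edges $y_hv_{h-1}$ of the route belong to $M^*$, and
its other edges belong to $\Mh$ at $\tau$. Hence $v_0$ is the $k$-th offline
vertex on the walk that defines the witness. By Lemma~\ref{lem:freeze}(a), the
vertex $v_0$ receives no new partner after $\tau$, whereas the base of the
opened fork receives one in line~\ref{line:lucky}. So the two forks are
different. The opened fork has bit $1$ because $y_k$ is lucky. Therefore the
trial is spoiled.
\end{proof}

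\subsection{The competitive ratio}\label{subsec:ratio}

Let $U$ and $S$ be the number of remaining paths and the slack of the final
matching $\Mh$. We also use the following counts.

\begin{center}
\begin{tabular}{@{}ll@{}}
\toprule
$C_0,\ C_1$ & checks with bit $0$ and with bit $1$\\
$T_0,\ T_1$ & trials with bit $0$ and with bit $1$\\
$X$ & spoiled trials\\
$F$ & forks that exist at the end\\
$W$ & remaining paths whose endpoint is fresh and marked\\
$Z$ & remaining paths whose endpoint is vacated\\
\bottomrule
\end{tabular}
\end{center}

There are exactly $C_0$ cleared vertices and $T_1$ lucky vertices.

\begin{lemma}\label{lem:counts}
For every outcome of the bits,
\begin{align}
U&\le Z+W+F+C_0+C_1+T_0+T_1,\label{eq:U}\\
W&\le F+T_0,\label{eq:W}\\
Z&\le C_1,\label{eq:Z}\\
F&\le S,\label{eq:F}\\
C_0+T_1&\le S+W+Z,\label{eq:C}\\
T_1&\le S+X.\label{eq:T}
\end{align}
\end{lemma}

\begin{proof}
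A remaining path that is counted in neither $Z$ nor $W$ has an unmarked fresh
endpoint. By Lemma~\ref{lem:marks}(a), its vertex $y_1$ owns a fork or has had
its fork opened. Distinct paths have distinct vertices $y_1$, which
proves~\eqref{eq:U}. Inequality~\eqref{eq:W} follows from
Lemma~\ref{lem:marks}(b). A vertex becomes vacated only in an opening with bit
$1$, and in a trial it is occupied again at once. This proves~\eqref{eq:Z}.

By Lemma~\ref{lem:positions}(a), every term in~\eqref{eq:slack} is nonnegative.
By part~(b) of that lemma, a remaining path contains at most $m-k$ final owners.
Every other final owner contributes $1$ to the last term of~\eqref{eq:slack}.
This proves~\eqref{eq:F}.

Finally, \eqref{eq:slack} shows that exactly $S$ matched online vertices have
position greater than $k$ or lie on no remaining path. By
Lemma~\ref{lem:positions}(c) and~(d), every other cleared or lucky vertex has
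position exactly $k$. Its path is then counted in $W$ or $Z$, and each path has
only one such position. This proves~\eqref{eq:C}. For a lucky vertex at position
$k$, the last trial is spoiled, which proves~\eqref{eq:T}.
\end{proof}

Randomness enters the analysis only through the next lemma.

\begin{lemma}\label{lem:coins}
We have $\E[C_0]=3\,\E[C_1]$, $\E[T_0]=3\,\E[T_1]$, and $\E[X]\le\E[T_1]/4$.
\end{lemma}

\begin{proof}
The instance and $M^*$ are fixed. The evolution of $\Mh$ and of the forks
depends on a bit $\xi_y$ only when the fork of $y$ is opened. This happens at
most once for each $y$.

Condition on the results of the first $h-1$ openings. They determine whether an
$h$-th opening occurs, which fork it opens, and whether it is a check or a
trial. For a trial, they also determine the witness, if there is one. The bits
that have not been read are still independent, and each equals $1$ with
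probability $1/4$. So the $h$-th opening finds bit $1$ with probability $1/4$.
If it is a trial, it is spoiled with probability at most $1/16$. Summing over
$h\le|R|$ gives the two equalities and
$\E[X]\le\E[T_0+T_1]/16=\E[T_1]/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:legal}, \hf is a valid algorithm, and $\alg=|\Mh|$. Put
$s:=\E[S]$, $t:=\E[T_1]$, and $r:=\E[C_1]$. We take expectations in
Lemma~\ref{lem:counts} and apply Lemma~\ref{lem:coins}.

Inequality~\eqref{eq:T} gives $t\le s+t/4$, so
\[
  t\le\tfrac43\,s.
\]
Inequalities~\eqref{eq:W}, \eqref{eq:Z}, and~\eqref{eq:F} give
$\E[W]\le s+3t$, $\E[Z]\le r$, and $\E[F]\le s$. Substituting
into~\eqref{eq:C} yields $3r+t\le s+(s+3t)+r$, so
\[
  r\le s+t.
\]
Finally, \eqref{eq:U} gives
\[
  \E[U]\le r+(s+3t)+s+4r+4t
  =2s+7t+5r
  \le 7s+12t
  \le 23s.
\]
Lemma~\ref{lem:template} with $c=1/23$ now shows that
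$\E[\alg]\ge\frac{23k+1}{23k+24}\cdot\opt$.
\end{proof}

\section{Upper Bounds}\label{sec:upper}

A randomized algorithm can try to spread its free offline vertices so that some
of them are close to any future arrival. We now show that a constant fraction of
them can still be put out of reach. The instance has many symmetric ways of
being arranged in layers, and the second phase reveals which one matters.

\begin{theorem}\label{thm:upper}
Let $k\ge1$ and $\lambda_k=k^k/(k+1)^{k+1}$.
\begin{enumerate}[label=(\alph*), itemsep=2pt]
\item Every randomized algorithm for $\omp_{2k-1}$ has competitive ratio at most
$1-\lambda_k$.
\item Every randomized algorithm in the general update model has competitive
ratio at most $1-\lambda_k/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $p:=k/(k+1)$, so that $\lambda_k=p^k(1-p)$. Define a probability
distribution $\omega$ on $\{0,\dots,k\}$ by $\omega(h):=(1-p)p^h$ for $h<k$ and
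$\omega(k):=p^k$. Fix a dimension $D\ge2$, and let $n$ be a positive multiple of
$(k+1)^{kD+1}$. For $x\in\{0,\dots,k\}^D$, put $\pi(x):=\prod_{i=1}^D\omega(x_i)$.
Let $x^{+i}$ be obtained from $x$ by replacing $x_i$ with $\min(x_i+1,k)$.

\paragraph{The instance.}
For each $x$, the offline side contains a set $L_x$ of $n\pi(x)$ vertices. We
call $x_i$ the \emph{$i$-th coordinate} of these vertices. In the first phase,
for each $x$, a set $R_x$ of $pn\pi(x)$ online vertices arrives. Each of them is
adjacent to all of $L_{x^{+1}}\cup\dots\cup L_{x^{+D}}$. All these set sizes are
integers, by the choice of $n$.

We then pick $i\in\{1,\dots,D\}$ uniformly at random. In the second phase,
$(1-p)n$ online vertices arrive. Each is adjacent to all offline vertices whose
$i$-th coordinate is $0$.

\paragraph{The optimum.}
We have $p\,\omega(h-1)=\omega(h)$ for $1\le h<k$, and
$p\,(\omega(k-1)+\omega(k))=\omega(k)$. Hence sending each $R_x$ into
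$L_{x^{+i}}$ matches the first phase perfectly to the offline vertices whose
$i$-th coordinate is positive. The other $(1-p)n$ offline vertices can be
matched to the second phase. Thus the optimum is $pn$ after the first phase and
$n$ at the end.

\paragraph{Vertices out of reach.}
Call an offline vertex \emph{far} if its $i$-th coordinate is $k$. Any two
neighbors of an online vertex have $i$-th coordinates that differ by at most
$1$. A path of size at most $k$ from a second-phase vertex starts at coordinate
$0$ and passes through at most $k-1$ further online vertices. So it cannot end
at a far vertex.

Let $A$ be the set of offline vertices that are free after the first phase. Then
$|A|\ge(1-p)n$, and $A$ is independent of $i$. Let $f(v)$ be the fraction of the
coordinates of $v$ that equal $k$. For a uniformly random $v\in L$, the variable
$Df(v)$ is binomial with parameters $D$ and $p^k$. By the Cauchy--Schwarz
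inequality, $\sum_{v\in L}|f(v)-p^k|\le n/(2\sqrt D)$. The expected number of
far vertices in $A$ is therefore
\begin{equation}\label{eq:far}
  \E\Bigl[\sum_{v\in A}f(v)\Bigr]
  \ge p^k(1-p)n-\frac{n}{2\sqrt D}
  =\Bigl(\lambda_k-\frac1{2\sqrt D}\Bigr)n.
\end{equation}

\paragraph{Counting.}
Suppose that the algorithm is $(1-\varepsilon)$-competitive. For each $i$, it
leaves at most $\varepsilon n$ offline vertices free in expectation. The same
bound holds when $i$ is random.

In $\omp_{2k-1}$, every augmenting path of the second phase starts at a
second-phase vertex. Hence all far vertices in $A$ stay free,
and~\eqref{eq:far} gives $\varepsilon\ge\lambda_k-1/(2\sqrt D)$. Letting
$D\to\infty$ proves~(a).

In the general update model, each update consists of disjoint alternating cycles
and augmenting paths of size at most $k$, because matched vertices stay matched.
A far vertex in $A$ can thus be matched only by a path that starts at a
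first-phase vertex which was still unmatched when that phase ended. Each such
vertex starts at most one path. The first phase is an instance by itself, so the
expected number of these vertices is at most $\varepsilon pn\le\varepsilon n$.
Now~\eqref{eq:far} gives $2\varepsilon\ge\lambda_k-1/(2\sqrt D)$, and~(b)
follows.
\end{proof}

\section{Weights and Edge Arrivals}\label{sec:other}

Shin et al.\ ask about randomization in two further models. In the first, the
graph is complete with nonnegative edge weights, $|R|\le|L|$, every arrival must
be matched, and at most four vertices may change partner per step. The optimal
deterministic ratio is $1/2$~\cite[Theorems~3 and~4]{SKLA20}.

Here the answer follows from known work. Fahrbach et al.~\cite{FHTZ22} give a
$0.5086$-competitive randomized algorithm for matching with free disposal, where
each offline vertex earns the weight of the heaviest edge assigned to it.
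Simulate their algorithm. If an arrival becomes the heaviest vertex assigned to
some $v\in L$, match it to $v$, and move the previous partner of $v$, if any, to
a free offline vertex. Otherwise match the arrival to any free offline vertex.
Each step changes at most four partners, and the resulting matching earns at
least the free-disposal value.

In the second model, edges arrive one at a time. Without recourse, Gamlath,
Kapralov, Maggiori, Svensson, and Wajc~\cite{GKMSW19} showed that randomization
does not beat $1/2$. Our forks rely on seeing two available neighbors of a
vertex at once, so Theorem~\ref{thm:main} does not extend to this model. For
$k\ge2$, the question under edge arrivals remains open.

\end{document}
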